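\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand*{\QEDB}{\hfill\ensuremath{\square}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Complete integrability of time shifted nonlocal equations\\ and its failure for space-time shifted ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Liouville integrability of the shifted nonlocal reductions of the Ablowitz-Ladik (AL) and Ablowitz-Kaup-Newell-Segur (AKNS) systems with decaying data. The time shifted reductions are known to conflict with the standard Poisson brackets. We prove that they are nevertheless completely integrable. Their solution spaces carry an explicit conserved symplectic form, for which we construct action-angle variables, with eigenvalues of any multiplicity. For the space-time shifted reductions, which have been reported to be completely integrable, we prove that the conserved quantities commute for no nonzero Poisson bracket on the solution space. For the space shifted lattice equation we extend the action-angle variables to real and multiple eigenvalues.
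\end{abstract}

\section{Introduction}

The nonlocal reductions of Ablowitz and Musslimani \cite{AM13,AM14,AM17} and their shifted versions \cite{AM21,AMO} relate the two fields of a soliton system at reflected points of space, of time, or of both. The resulting equations can be solved by inverse scattering.

For local equations the scattering data also supply action-angle variables \cite{ZM,FT}. This was carried over to reflections of space in \cite{GS,G}. Xia \cite{X} then considered all three shifted reductions of the AL and AKNS systems, assuming simple eigenvalues. That paper finds action-angle variables in the space and space-time shifted cases. In the time shifted case it finds that the reduction contradicts the Poisson brackets of the discrete scattering data.

An equation that contains both $t$ and $t_0-t$ does not define a flow on the fields at a single time. Its natural phase space is its space of solutions, as in \cite{CW}. On this space both conclusions about time reflection are reversed.
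\begin{itemize}
\item The time shifted equations are completely integrable, solitons included (Theorems \ref{thT} and \ref{thA}). The standard symplectic form vanishes on their solution space, but another conserved form is nondegenerate there.
\item The space-time shifted equations are not completely integrable in Liouville's sense, for any choice of bracket (Theorems \ref{thST} and \ref{thA}). The angles proposed in \cite{X} are determined by $t$ and the actions.
\item The space shifted lattice equation has real action-angle variables also in the presence of real or multiple eigenvalues, which the variables of \cite{X} do not cover (Theorem \ref{thS}).
\end{itemize}
The coordinates are constructed on the open dense set of potentials without spectral singularities.

Several ingredients are known. Hierarchies of symplectic forms and their expressions through simple eigenvalues go back to Kulish and Reiman \cite{KR} and, on the lattice, to Gerdjikov, Ivanov and Kulish \cite{GI,GIK}. We rederive the members we need, for arbitrary multiplicities. The contour argument of section 5 follows ideas of \cite{BS,KP,V}, and inverse scattering for generic continuous potentials is due to \cite{BC}. Nonlocal reductions are viewed as fixed sets of discrete symmetries in \cite{GPZ,GP}. The latter paper also notes that time reversal acts on the odd flows as the local mKdV reduction. The symmetries of the scattering data, for simple eigenvalues, are in \cite{AM17,Y,AMO}.

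Section 2 introduces the solution spaces and the scattering data of the AL system. Section 3 shows that these data are coordinates and expresses three symplectic forms in them. Section 4 treats the three reductions, and section 5 treats the AKNS system. Section 6 contains some final comments.

\section{The AL system and its scattering data}

\subsection{The AL system and its reductions}

With $h_n=1-q_np_n$, the AL system \cite{AL} is
\begin{equation}\label{al}
\dot q_n=i\big(h_n(q_{n+1}+q_{n-1})-2q_n\big),\qquad
\dot p_n=-i\big(h_n(p_{n+1}+p_{n-1})-2p_n\big).
\end{equation}
Let $\cM$ be the complex Banach manifold of pairs $(q,p)\in\ell^1\times\ell^1$ with all $h_n\ne0$, together with a square root $\cC$ of the conserved product $\prod_nh_n$. The system defines a local flow on $\cM$. The space, time and space-time shifted reductions are
\begin{equation}\label{red}
p_n(t)=\nu\,\overline{q_{n_0-n}(t)},\qquad p_n(t)=\nu q_n(t_0-t),\qquad p_n(t)=\nu q_{n_0-n}(t_0-t),
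\end{equation}
where $\nu=\pm1$ and $n_0\in\mathbb Z$. We put $t_*=t_0/2$ and take $t-t_*$ real.

The first reduction defines an invariant real submanifold $\Sigma_S\subset\cM$. For the other two, consider the involutions
\[
R_T(q,p)_n=\nu(p_n,q_n),\qquad R_{ST}(q,p)_n=\nu(p_{n_0-n},q_{n_0-n}),
\]
which leave $\cC$ unchanged. Each of them reverses the vector field \eqref{al}. By uniqueness, a trajectory $u(t)$ satisfies $u(t)=Ru(t_0-t)$ if and only if $Ru(t_*)=u(t_*)$. The solution spaces of the time and space-time shifted equations are therefore the fixed sets $\Sigma_T$ and $\Sigma_{ST}$, on which $q(t_*)$ is a free coordinate. Statements about time $t$ refer to the open set of solutions that exist up to that time.

We write $\delta$ for the exterior derivative on the phase space, taken at a fixed value of the spectral parameter. A closed two-form is \emph{symplectic} if no nonzero tangent vector is orthogonal to all tangent vectors. A subspace is \emph{Lagrangian} if it equals its orthogonal complement.

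\subsection{The scattering data}

Let $w=z^2$, where $z$ is the usual spectral parameter. Choose $\kappa_n$ with $\kappa_n^2h_n=1$, $\kappa_n\to1$ as $|n|\to\infty$, and $\prod\kappa_n=1/\cC$. After the free solution is factored out, the Lax matrix becomes
\[
g_n(w)=\kappa_n\mat{1}{q_nw^{-n}}{p_nw^n}{1},\qquad \det g_n=1 .
\]
Let $\cW$ be the algebra of absolutely convergent Fourier series on $|w|=1$. The products $T_{\le n}=g_ng_{n-1}\cdots$ and $T_{>n}=\cdots g_{n+2}g_{n+1}$ converge in $\cW$ and depend holomorphically on the potential. The monodromy matrix is
\[
T=T_{>n}T_{\le n}=\mat{a}{\tilde b}{b}{\tilde a},\qquad a\tilde a=1+b\tilde b .
\]
The Jost matrices are
\begin{equation}\label{jost}
\Phi_n^\pm=T_{>n}^{-1}C_\pm,\qquad C_+=\mat a0b1,\qquad C_-=\mat1{\tilde b}0{\tilde a}.
\end{equation}
Each of their columns is a column of $T_{\le n}$ or of $T_{>n}^{-1}$. Put $D_n=\diag(w^n,1)$. Expanding the products shows that $D_n\Phi_n^+D_n^{-1}$ contains only nonpositive powers of $w$, and $D_n\Phi_n^-D_n^{-1}$ only nonnegative powers. Their constant terms are, respectively,
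\begin{equation}\label{const}
\mat{c_n}0*{d_n},\qquad \mat{d_n}*0{c_n},\qquad\text{where } c_n=\prod_{m\le n}\kappa_m,\quad d_n=\prod_{m>n}\kappa_m .
\end{equation}
So $a=\det\Phi^+_n$ is holomorphic for $|w|>1$, $\tilde a=\det\Phi_n^-$ is holomorphic for $|w|<1$, and $a(\infty)=\tilde a(0)=1/\cC$. The expansions
\[
\ln a=\sum_{k\ge0}I_kw^{-k},\qquad \ln\tilde a=\sum_{k\ge0}\tilde I_kw^k
\]
define the conserved quantities. The first ones are $I_0=\tilde I_0=-\ln\cC$, $I_1=\sum q_np_{n-1}$ and $\tilde I_1=\sum p_nq_{n-1}$.

A point is \emph{regular} if $a\tilde a\neq0$ on $|w|=1$. Then $a$ has finitely many zeros $w_1,\dots,w_N$ in $|w|>1$, and $\tilde a$ has finitely many zeros $\tilde w_1,\dots,\tilde w_{\tilde N}$ in $|w|<1$, counted with multiplicity. Let $P$ and $\tilde P$ be the monic polynomials with these zeros.

No column of $\Phi_n^\pm$ vanishes at such a zero, since each column solves an invertible recursion and is nonzero for $n$ near $-\infty$ or $+\infty$. Hence there are unique invertible classes $\Gamma$ modulo $P$ and $\tilde\Gamma$ modulo $\tilde P$ such that the columns satisfy
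\[
\Phi_n^{+(1)}\equiv\Gamma\,\Phi_n^{+(2)}\pmod P,\qquad \Phi_n^{-(2)}\equiv\tilde\Gamma\,\Phi_n^{-(1)}\pmod{\tilde P}.
\]
Congruences of holomorphic functions are understood near the zeros of the modulus. At a simple zero, $\gamma_j=\Gamma(w_j)$ is the usual transition coefficient. For finitely supported potentials, \eqref{jost} gives $\Gamma\equiv b$ and $\tilde\Gamma\equiv\tilde b$.

Representing $\Gamma$ and $\tilde\Gamma$ by polynomials of degrees less than $N$ and $\tilde N$, we obtain on the open set of regular points a holomorphic map
\[
\cS=(b,\tilde b,P,\Gamma,\tilde P,\tilde\Gamma)\in\cW^2\times\mathbb C^{2N+2\tilde N},
\]
where $N$ and $\tilde N$ are locally constant.

\begin{lemma}\label{dense}
Regular points are dense in $\cM$, $\Sigma_S$, $\Sigma_T$ and $\Sigma_{ST}$.
\end{lemma}
{\bf Proof} It suffices to approximate a finitely supported potential. In $\cM$, $\Sigma_T$ and $\Sigma_{ST}$, multiply it by $\zeta\in\mathbb C$. For each $w$, the function $\cC^2a\tilde a$ is a polynomial in $\zeta$ that equals $1$ at $\zeta=0$. Its roots for $|w|=1$ lie on finitely many arcs, which do not fill any neighbourhood of $\zeta=1$.

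In $\Sigma_S$, use $(q_n,p_n)\mapsto(s^{n_0/2-n}q_n,s^{n-n_0/2}p_n)$ with $s>0$. This replaces $a(w),\tilde a(w)$ by $a(sw),\tilde a(sw)$, so only finitely many $s$ are excluded. \QEDB

\section{Symplectic structures on the scattering data}

We abbreviate $[x,y]=\delta\ln x\wedge\delta\ln y$, and note that $[x,1-x]=0$. The mean of $F$ over the unit circle $w=e^{i\alpha}$ is denoted by $\langle F\rangle$.

\subsection{The continuous and discrete contributions}

The continuous spectrum contributes through
\begin{equation}\label{beta}
\beta=\frac{\delta b\wedge\delta\tilde b}{a\tilde a}=[b,a\tilde a]=-[\tilde b,a\tilde a].
\end{equation}
Where $b\tilde b\ne0$ we have
\begin{equation}\label{rhophi}
\beta=\delta\phi\wedge\delta\rho,\qquad \rho=\ln(1+b\tilde b),\qquad \phi=\tfrac12\ln(b/\tilde b).
\end{equation}
For $f$ holomorphic near the zeros of $P$, the discrete spectrum contributes through
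\[
\sigma_f(P,\Gamma)=\sum\res\, w^{-1}f\,[\Gamma,P],
\]
where the sum runs over the distinct zeros of $P$. Any holomorphic representative of $\Gamma$ may be used. Indeed, adding $PV$ to $\ln\Gamma$ adds the holomorphic form $\delta V\wedge\delta P$ to $[\Gamma,P]$. For simple zeros,
\begin{equation}\label{simple}
\sigma_f(P,\Gamma)=\sum_jf(w_j)\,\delta\ln w_j\wedge\delta\ln\gamma_j .
\end{equation}
This is the familiar form on spaces of rational maps \cite{AH}. It has Darboux coordinates at multiple zeros as well.

\begin{lemma}\label{darboux}
Suppose that $f(w_j)\neq0$ for all $j$. For $0\le k<N$, define $\theta_k$ and $J_k$ locally by
\[
\ln\Gamma\equiv\sum_k\theta_kw^k\pmod P,\qquad J_k=\sum_jF_k(w_j),\qquad F_k'=w^{k-1}f .
\]
Then $(J,\theta)$ are local coordinates on the space of pairs $(P,\Gamma)$, and $\sigma_f=\sum_k\delta J_k\wedge\delta\theta_k$.
\end{lemma}
{\bf Proof} Since $J_k=\sum\res F_kP'/P$, integration by parts gives
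\begin{equation}\label{dJ}
\delta J_k=-\sum\res\, w^{k-1}f\,\delta P/P .
\end{equation}
The formula for $\sigma_f$ follows. The residue pairing on $\mathbb C[w]/(P)$ is nondegenerate, and $f/w$ is invertible modulo $P$. So $\delta J=0$ forces $\delta P=0$. For fixed $P$, the $\theta_k$ are coordinates for $\Gamma$. \QEDB

\subsection{Three symplectic forms}

For a Laurent polynomial $f$, define on the regular set the closed form
\begin{equation}\label{Omf}
\Omega_f=\langle f\beta\rangle+\sigma_f(P,\Gamma)+\sigma_f(\tilde P,\tilde\Gamma).
\end{equation}
Let $s_{nm}=1$ for $m<n$ and $s_{nm}=-1$ for $m\ge n$. On all of $\cM$, define the closed forms
\begin{align*}
\omega_0&=\sum_n\frac{\delta p_n\wedge\delta q_n}{h_n},\\
\omega_1&=\sum_n\delta p_{n-1}\wedge\delta q_n+\sum_{m,n}s_{nm}\,\delta\ln\kappa_m\wedge\delta(q_np_{n-1}),\\
\omega_{-1}&=-\sum_n\delta q_{n-1}\wedge\delta p_n-\sum_{m,n}s_{nm}\,\delta\ln\kappa_m\wedge\delta(p_nq_{n-1}).
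\end{align*}
Up to a constant factor, $\omega_0$ is the symplectic form of the standard bracket.

\begin{proposition}\label{forms}
At every regular point, $\omega_k=\Omega_{w^k}$ for $k=0,\pm1$.
\end{proposition}
{\bf Proof} \emph{Step 1: adding one site.} Let unprimed letters refer to $T_{\le n-1}$ and primed letters to $T_{\le n}$. Put
\[
x=q_nw^{-n},\quad y=p_nw^n,\quad r=b/a,\quad \tilde r=\tilde b/\tilde a,\quad u=1+xr,\quad\tilde u=1+y\tilde r,
\]
and $\mu=1-r\tilde r=1/(a\tilde a)$. Then
\[
\beta=[\mu,r]+[a,\tilde a],\quad a'=\kappa_nau,\quad \tilde a'=\kappa_n\tilde a\tilde u,\quad r'=\frac{y+r}u,\quad\mu'=\frac{h_n\mu}{u\tilde u}.
\]
The identities $1-\mu/\tilde u=\tilde r(y+r)/\tilde u$ and $1-h_n/u=x(y+r)/u$ give
\[
[\mu/\tilde u,y+r]=[\mu,r]+[\mu,\tilde u]-[\tilde u,y],\qquad [h_n/u,y+r]=[x,h_n]+[h_n,u]+[u,x].
\]
Therefore
\begin{align*}
[\mu',r']-[\mu,r]&=[x,h_n]+[u,x]-[\tilde u,y]+[\mu,\tilde u/u]+[\tilde u,u],\\
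[a',\tilde a']-[a,\tilde a]&=[a,\tilde u]+[u,\tilde a]+[u,\tilde u]+[a'/\tilde a',\kappa_n].
\end{align*}
Adding these and using $\mu=1/(a\tilde a)$, we obtain
\begin{equation}\label{step}
\beta'-\beta=\frac{\delta p_n\wedge\delta q_n}{h_n}+\Xi_n-\tilde\Xi_n,\qquad
\Xi_n=\frac{\delta r\wedge\delta x}{u}+[a,u]+[a',\kappa_n].
\end{equation}
Here $\tilde\Xi_n$ is obtained from $\Xi_n$ by $q\leftrightarrow p$ and $w\to1/w$. This is an identity of rational forms, so it remains valid where $x$, $y$, $r$ or $\tilde r$ vanishes.

\emph{Step 2: small potentials.} Restrict to potentials supported in a fixed finite interval. If they are small, then $\Xi_n$ is holomorphic for $|w|\ge1$ and $\tilde\Xi_n$ for $|w|\le1$. Put $e_n=q_np_{n-1}$. At infinity,
\[
w^{-n}r=\frac{p_{n-1}}w+\dots,\qquad \ln u=\frac{e_n}w+\dots,\qquad \ln a'=\sum_{m\le n}\Big(\ln\kappa_m+\frac{e_m}w\Big)+\dots,
\]
with errors $O(w^{-2})$. Hence
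\[
\Xi_n=\sum_{m<n}[\kappa_m,\kappa_n]+\frac1w\Big(\delta p_{n-1}\wedge\delta q_n+\sum_{m<n}\delta\ln\kappa_m\wedge\delta e_n+\sum_{m\le n}\delta e_m\wedge\delta\ln\kappa_n\Big)+O(w^{-2}).
\]
The constant terms of $\Xi_n$ and $\tilde\Xi_n$ are equal. Summing \eqref{step} over $n$ gives $\langle w^k\beta\rangle=\omega_k$.

\emph{Step 3: continuation.} Keep the interval fixed. The functions $A=\cC a$ and $\tilde A=\cC\tilde a$ are polynomials in the potential and in $1/w$ and $w$, respectively. For large $d$, the polynomial $w^dA$ is monic, and $w^{k-1}\beta$ is a polynomial in $w$ divided by $w^dA\tilde A$. Let $\Lambda_k$ be the sum of the residues of $w^{k-1}\beta$ at the zeros of $w^dA$.

The form $\Lambda_k$ is holomorphic in $(q,p)$ wherever all $h_n\ne0$ and $w^dA$, $\tilde A$ are coprime. This set is the complement of a hypersurface, so it is connected and dense. Near $q=p=0$ we have $\Lambda_k=\omega_k$ by Step 2. Hence $\Lambda_k=\omega_k$ on the whole set.

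At a regular point of this set, $\Lambda_k$ equals $\langle w^k\beta\rangle$, plus the residues at the zeros of $P$, minus those at the zeros of $\tilde P$. At all these zeros $b\tilde b=-1$. By \eqref{beta}, the polar parts of $\beta$ there are those of $[b,P]$ and $-[\tilde b,\tilde P]$, respectively. Thus $\Lambda_k=\Omega_{w^k}$.

Finally, both sides of the claim are continuous on the regular set, and finitely supported potentials and tangent vectors are dense. \QEDB

\subsection{The scattering data as coordinates}

Let $\Pi_+$ and $\Pi_-$ be the projections of $\cW$ onto the nonnegative and the negative powers of $w$. We use the following classical fact \cite{GF}. If $c,d\in\cW$ have no zeros on the circle, then $c\Pi_++d\Pi_-$ is a Fredholm operator on $\cW$, whose index is the winding number of $d/c$.

\begin{proposition}\label{chart}
The map $\cS$ is a local biholomorphism at every regular point. The data $(b\tilde b,P,\tilde P)$ determine $(a,\tilde a)$ up to a common sign. Two regular points with the same $\cS$ and the same $\cC$ coincide.
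\end{proposition}
{\bf Proof} By Proposition \ref{forms}, a vector in the kernel of $D\cS$ is $\omega_0$-orthogonal to every vector. So $D\cS$ is injective.

We have $\partial T/\partial p_n=T_{>n}(\partial g_n/\partial p_n)T_{\le n-1}$. In the norm of $\cW$, this approaches $w^nE_{21}T$ as $n\to+\infty$ and $w^nTE_{21}$ as $n\to-\infty$, where $E_{ij}$ are the matrix units. The same holds for $q_n$, with $w^{-n}E_{12}$ in place of $w^nE_{21}$. An operator on $\ell^1$ that maps the unit vectors to a null sequence is compact. So, modulo compact operators,
\[
\delta b=(a\Pi_++\tilde a\Pi_-)\sum_n\delta p_nw^n,\qquad \delta\tilde b=(a\Pi_++\tilde a\Pi_-)\sum_n\delta q_nw^{-n}.
\]
The winding number of $\tilde a/a$ is $N+\tilde N$. Hence $(\delta q,\delta p)\mapsto(\delta b,\delta\tilde b)$ has index $2N+2\tilde N$, and $D\cS$ has index zero. Being injective, $D\cS$ is invertible, and the inverse function theorem applies.

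Now take two points with the same $(b\tilde b,P,\tilde P)$, and mark the second by a hat. The functions $\hat a/a$ and $\tilde a/\hat{\tilde a}$ agree on the circle, so together they form a bounded entire function. It is a constant, and $a(\infty)=\tilde a(0)$ forces this constant to be $\pm1$.

If $\cS$ and $\cC$ agree, it follows that $\hat T=T$. By \eqref{jost}, the two matrices $\hat\Phi_n^\pm(\Phi_n^\pm)^{-1}$ equal $\hat T_{>n}^{-1}T_{>n}$ on the circle. Near the zeros of $P$ we have
\[
\Phi_n^+=M\mat P001\mat10\Gamma1
\]
with $M$ holomorphic and invertible, and the same holds for $\hat\Phi^+_n$. So the quotient has no poles there. The zeros of $\tilde P$ are treated in the same way. By Liouville's theorem, $D_n\hat T_{>n}^{-1}T_{>n}D_n^{-1}$ is constant. By \eqref{const} it is scalar, so it equals $\pm\mathbb I$. Thus $\hat g_n=\pm g_n$ for all $n$, and the potentials coincide. \QEDB

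\subsection{Time evolution}

For a Laurent polynomial $g$, Proposition \ref{chart} lets us define a vector field $X_g$ on the regular set by
\begin{equation}\label{Xg}
\dot b=gb,\quad \dot{\tilde b}=-g\tilde b,\quad \dot P=\dot{\tilde P}=0,\quad \dot\Gamma\equiv g\Gamma,\quad\dot{\tilde\Gamma}\equiv-g\tilde\Gamma .
\end{equation}
These fields commute and preserve $a$ and $\tilde a$. We have $\iota_{X_g}\beta=g\,\delta\ln(a\tilde a)$. In $\iota_{X_g}\Omega_f$, move the contour to $\infty$ for the term with $a$, and to $0$ for the term with $\tilde a$. The residues that are crossed cancel the discrete terms of \eqref{Omf}, and we obtain
\begin{equation}\label{ham}
\iota_{X_g}\Omega_f=\delta\sum_{k\ge0}\big(m_kI_k+m_{-k}\tilde I_k\big),\qquad\text{where } fg=\sum_km_kw^k .
\end{equation}

The vector field $X$ of \eqref{al} satisfies $\iota_X\omega_0=-i\,\delta(I_1+\tilde I_1-4I_0)$. Comparison with \eqref{ham} gives
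\begin{equation}\label{evol}
X=X_{-i\epsilon},\qquad \epsilon(w)=w+w^{-1}-2 .
\end{equation}
This is the usual time dependence of the scattering data, now for any multiplicities. In particular, the flow preserves regularity and every $\Omega_f$. By Lemma \ref{dense}, it preserves $\omega_0$ and $\omega_{\pm1}$ on all of $\cM$.

\section{Integrability of the AL system with shifted nonlocal reductions}

Inspection of $g_n$ shows that $R_T$ and $R_{ST}$ act on the monodromy matrix by
\begin{equation}\label{sym}
T(w)\mapsto\mat01\nu0T(1/w)\mat0\nu10,\qquad T\mapsto\mat100{\nu w^{n_0}}T^{\mathsf T}\mat100{\nu w^{-n_0}},
\end{equation}
respectively. Complex conjugation of $(q,p,\cC)$ acts by $T\mapsto T^\#$, where $F^\#(w)=\overline{F(\bar w)}$. Changing the sign of $\cC$ acts by $T\mapsto-T$.

For finitely supported potentials, the action on $\Gamma$ follows from $\Gamma\equiv b$ and $b\tilde b\equiv-1$ modulo $P$, and similarly for $\tilde\Gamma$. It extends to all regular points by continuity. Since $\cS$ is locally injective, near a regular fixed point of an involution the fixed set consists exactly of the points whose data are fixed. The relations listed below are therefore both necessary and, locally, sufficient.

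\subsection{Integrability of the space shifted equation}

On $\Sigma_S$ the number $\cC^2$ is real. Let $\varsigma$ be its sign. Locally, $\Sigma_S$ is the fixed set of $R_{ST}$ composed with $(q,p,\cC)\mapsto(\bar q,\bar p,\varsigma\bar\cC)$. It is described by the conditions that $P$ and $\tilde P$ are real and
\begin{equation}\label{relS}
b=\varsigma\nu w^{n_0}\tilde b^\#,\qquad \Gamma\Gamma^\#\equiv-\varsigma\nu w^{n_0},\qquad \tilde\Gamma\tilde\Gamma^\#\equiv-\varsigma\nu w^{-n_0}.
\end{equation}
In particular, a real eigenvalue $w_j$ can occur only if $-\varsigma\nu w_j^{n_0}>0$.

\begin{theorem}\label{thS}
Near every regular point of $\Sigma_S$ there are real functions $J_k,\theta_k$ $(0\le k<N)$ and $\tilde J_l,\tilde\theta_l$ $(0\le l<\tilde N)$ which, together with $b$, are coordinates. In these coordinates the real symplectic form $-i\omega_0$ is
\[
-i\omega_0=\frac1\pi\im\int_0^\pi\beta\,d\alpha+\sum_k\delta J_k\wedge\delta\theta_k+\sum_l\delta\tilde J_l\wedge\delta\tilde\theta_l ,
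\]
with $\beta=\delta\phi\wedge\delta\rho$ wherever $b\tilde b\neq0$. The variables $\rho,J,\tilde J$ are conserved, and $\phi,\theta,\tilde\theta$ are linear in $t$.
\end{theorem}
{\bf Proof} By \eqref{relS}, $\beta^\#=-\beta$, which gives the first term.

Fix a holomorphic function $\Gamma_0$ near the zeros of $P$ with $\Gamma_0\Gamma_0^\#=-\varsigma\nu w^{n_0}$. For example, take $1$ near zeros in the upper half-plane, $-\varsigma\nu w^{n_0}$ near zeros in the lower half-plane, and the square root of the latter function near real zeros. Choose the branch of $\ln(\Gamma/\Gamma_0)$ that is odd under $\#$ at the given point. The condition on $\Gamma$ in \eqref{relS} then says that $\ln(\Gamma/\Gamma_0)\equiv i\sum\theta_kw^k$ with real $\theta_k$.

Since $\delta\Gamma_0=0$, Lemma \ref{darboux} with $f=1$ gives $\sigma_1(P,\Gamma)=i\sum\delta J_k\wedge\delta\theta_k$. Here $J_0=\sum\ln|w_j|$ and $J_k=\frac1k\sum w_j^k$ are real coordinates for $P$. The pair $(\tilde P,\tilde\Gamma)$ is treated in the same way.

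The form is nondegenerate because the tangent space of $\cM$ is the complexification of that of $\Sigma_S$. The time dependence follows from \eqref{evol}. \QEDB

\begin{remark}
A simple real eigenvalue contributes the single pair $(\ln|w_j|,\arg\gamma_j)$, whereas a quartet of \cite{X} contributes two pairs. Real eigenvalues occur on open sets. For example, take $n_0=1$ and let $q_1$ be the only nonzero entry of $q$, with $|q_1|>1$. Then $\tilde a=1$ and $a=1+\nu|q_1|^2/w$. The zero of $a$ stays real under small perturbations within $\Sigma_S$.
\end{remark}

\subsection{Integrability of the time shifted equation}

The form $\omega_0$ is odd under $R_T$, so it vanishes identically on $\Sigma_T$. This explains the incompatibility found in \cite{X}, and shows that it is present even without discrete spectrum. In contrast, $\Omega=\omega_1-\omega_{-1}$ is even. Explicitly,
\begin{equation}\label{Om}
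\Omega=\sum_n\big(\delta p_{n-1}\wedge\delta q_n+\delta q_{n-1}\wedge\delta p_n\big)
-\frac12\sum_{m,n}s_{nm}\,\delta\ln h_m\wedge\delta\big(q_np_{n-1}+p_nq_{n-1}\big).
\end{equation}
We evaluate it on $q_n=q_n(t)$ and $p_n=\nu q_n(t_0-t)$, and we put $f=w-w^{-1}$.

\begin{theorem}\label{thT}
The time shifted nonlocal AL equation is completely integrable, in the following sense.
\begin{enumerate}
\item[(i)] The closed form \eqref{Om} on $\Sigma_T$ does not depend on $t$. It is symplectic at every regular solution. Near such a solution, the data $(b,P,\Gamma)$ at time $t$ are coordinates.
\item[(ii)] Let $U_T$ be the open dense set of regular solutions for which $b$ has no zeros on the circle. Let $(J,\theta)$ be the coordinates of Lemma \ref{darboux} for the weight $2f$, and put $\varrho=\frac{2}{\pi i}\,\rho\sin\alpha$. On $U_T$, at every time $t$,
\begin{equation}\label{aa}
\Omega=\int_0^\pi\delta\varrho\wedge\delta\phi\,d\alpha+\sum_{k=0}^{N-1}\delta J_k\wedge\delta\theta_k .
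\end{equation}
For simple eigenvalues, the pairs $(J_k,\theta_k)$ may be replaced by $\big(2(w_j+w_j^{-1}),\ln\gamma_j\big)$. The level sets of the conserved quantities in $U_T$ are Lagrangian.
\item[(iii)] The actions $\varrho,J$ are conserved. The angles satisfy $\dot\phi=\partial K/\partial\varrho$ and $\dot\theta_k=\partial K/\partial J_k$, where
\[
K=2i\int_0^\pi(1-\cos\alpha)\,\varrho\,d\alpha-i\sum_{j=1}^N\big(w_j+w_j^{-1}-2\big)^2
\]
depends only on the actions.
\end{enumerate}
\end{theorem}
{\bf Proof} (i) Independence of $t$ was shown in section 3.4. By \eqref{sym}, at $t=t_*$ the set $\Sigma_T$ is described by
\begin{equation}\label{relT}
\tilde b(w)=\nu b(1/w),\qquad \tilde N=N,\qquad \tilde w_j=1/w_j,\qquad\tilde\Gamma(w)\equiv\nu\Gamma(1/w).
\end{equation}
Hence $(b,P,\Gamma)$ are free coordinates. The flow multiplies $b$ and $\Gamma$ by the fixed function $e^{-i\epsilon(t-t_*)}$, so they remain coordinates at time $t$. It does not change $\beta$ or $\sigma_f$.

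Since $f(1/w)=-f(w)$, formula \eqref{simple} gives $\sigma_f(\tilde P,\tilde\Gamma)=\sigma_f(P,\Gamma)$ for simple zeros. By continuity this holds for all zeros. Proposition \ref{forms} now gives
\[
\Omega=\langle f\beta\rangle+\sigma_{2f}(P,\Gamma).
\]
On two variations $v,v'\in\cW$ of $b(\cdot,t_*)$, the first term equals
\[
2\nu\Big\langle\frac{f(w)\,v(w)\,v'(1/w)}{a(w)\tilde a(w)}\Big\rangle .
\]
If this vanishes for all $v'$, then $fv=0$, and so $v=0$. The second term is nondegenerate by Lemma \ref{darboux}, because $f$ has no zeros off the unit circle.

(ii) Functions without zeros on the circle form an open dense subset of $\cW$. With Lemma \ref{dense} and (i), this shows that $U_T$ is open and dense.

On $U_T$, relation \eqref{relT} shows that $\delta\phi$ is the odd part of $\delta\ln b$ in $\alpha$. It also shows that $\delta\rho$ is the even part multiplied by the invertible even function $2b\tilde b/(1+b\tilde b)$. So $\delta\rho$ and $\delta\phi$ are independent, and they range over all even and all odd elements of $\cW$, respectively. Formula \eqref{aa} follows from \eqref{rhophi} and $f=2i\sin\alpha$. For simple eigenvalues, use \eqref{simple} and $f(w_j)\,\delta\ln w_j=\delta(w_j+w_j^{-1})$.

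By Proposition \ref{chart}, a level set of $(a,\tilde a)$ is locally a level set of $(\rho,P)$. The form \eqref{aa} vanishes on it. Conversely, let a vector be orthogonal to all variations of $\phi$ and $\theta$. Then $\delta J=0$, and the odd function $\delta\rho\,\sin\alpha$ is orthogonal to all odd trigonometric polynomials. So $\delta\rho=0$, and the vector is tangent to the level set.

(iii) By \eqref{evol}, $\dot\phi=-i\epsilon=2i(1-\cos\alpha)$ and $\sum\dot\theta_kw^k\equiv-i\epsilon$ modulo $P$. Since $f/w=\epsilon'$, formula \eqref{dJ} with the weight $2f$ gives
\[
\sum_k\dot\theta_k\,\delta J_k=\sum\res\,2i\epsilon\epsilon'\,\frac{\delta P}P=-i\,\delta\sum_j\epsilon(w_j)^2 .
\]
This proves the claim. \QEDB

\begin{remark}
Time translation is not a symmetry of the equation, so it does not act on $\Sigma_T$. Part (iii) describes the motion in the action-angle variables computed from $q(t)$ and $q(t_0-t)$. The flows that do act on $\Sigma_T$ include the commuting fields $X_g$ with $g=w^k-w^{-k}$. By \eqref{ham}, their Hamiltonians with respect to $\Omega$ are $2(I_2-2I_0)$ for $k=1$ and $2(I_{k+1}-I_{k-1})$ for $k\ge2$.
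\end{remark}

\subsection{Failure of complete integrability for the space-time shifted equation}

By \eqref{sym}, at $t=t_*$ the set $\Sigma_{ST}$ is described by
\begin{equation}\label{relST}
b=\nu w^{n_0}\tilde b,\qquad \Gamma^2\equiv-\nu w^{n_0}\pmod P,\qquad\tilde\Gamma^2\equiv-\nu w^{-n_0}\pmod{\tilde P}.
\end{equation}
Together with \eqref{evol}, this gives
\[
e^{2\phi(w,t)}=\nu w^{n_0}e^{-2i\epsilon(w)(t-t_*)},\qquad \gamma_j(t)^2=-\nu w_j^{n_0}e^{-2i\epsilon(w_j)(t-t_*)} .
\]
So the continuous angle of \cite{X} is the same for all solutions, up to a choice of branch, and the discrete angles are functions of $t$ and the actions. These variables are canonical on $\cM$ and they do integrate the equation. They are not coordinates on its solution space, and the next theorem shows that no other choice of angles or bracket can work.

\begin{theorem}\label{thST}
\begin{enumerate}
\item[(i)] Every form $\Omega_f$ vanishes on the regular part of $\Sigma_{ST}$.
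\item[(ii)] Let $U_{ST}$ be the open dense set of regular solutions for which $b$ has no zeros on the circle. On $U_{ST}$ the conserved quantities $(a\tilde a,P,\tilde P)$ are local coordinates. At most $2^{N+\tilde N+1}$ points of $U_{ST}$ share the same $a$ and $\tilde a$.
\item[(iii)] A continuous vector field on an open subset of $\Sigma_{ST}$ that preserves all $I_k$ and $\tilde I_k$ is zero.
\item[(iv)] Let $\{F,G\}=\delta G(Y_F)$, with continuous vector fields $Y_F$, be a skew-symmetric bracket on a space of functions on an open subset of $\Sigma_{ST}$. If this space contains the $I_k$ and $\tilde I_k$, and they are in involution, then the bracket is identically zero.
\end{enumerate}
\end{theorem}
{\bf Proof} The first relation in \eqref{relST} gives $\beta=0$. Near each distinct zero of $P$, the class $\Gamma$ is represented by one of the two branches of $\sqrt{-\nu w^{n_0}}$, and this branch is locally independent of the solution. Hence $\sigma_f(P,\Gamma)=0$. The same holds for $\tilde\Gamma$, which proves (i).

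It also follows that $(b,P,\tilde P)$ are local coordinates on the regular part of $\Sigma_{ST}$. With Lemma \ref{dense}, this shows that $U_{ST}$ is open and dense. On $U_{ST}$, the equation $b^2=\nu w^{n_0}(a\tilde a-1)$ determines $b$ up to one sign, and $b\mapsto b^2$ is locally biholomorphic. There is at most one further sign for each zero of $P\tilde P$. Proposition \ref{chart} now gives (ii).

Suppose that a tangent vector at a point of $U_{ST}$ is annihilated by all $\delta I_k$ and $\delta\tilde I_k$. Then $\delta a=\delta\tilde a=0$ on it, by analytic continuation. Hence $\delta P=\delta\tilde P=0$, and the vector is zero by (ii). Density and continuity give (iii).

In (iv), part (iii) shows that $Y_{I_k}=Y_{\tilde I_k}=0$. For any $F$, skew-symmetry gives $\delta I_k(Y_F)=-\delta F(Y_{I_k})=0$, and likewise for $\tilde I_k$. A second application of (iii) gives $Y_F=0$. \QEDB

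In particular, the level sets of the conserved quantities in $U_{ST}$ are finite, so they are not Lagrangian for any two-form.

\section{Integrability of the AKNS system with shifted nonlocal reductions}

We consider Schwartz class solutions of the AKNS system \cite{AKNS}
\[
iq_t=q_{xx}-2q^2p,\qquad ip_t=-p_{xx}+2p^2q ,
\]
with the reductions $p(x,t)=\nu q(x,t_0-t)$ and $p(x,t)=\nu q(x_0-x,t_0-t)$, where $x_0\in\mathbb R$. The system is locally well posed in this class. As in section 2.1, the two solution spaces $\Sigma_T$ and $\Sigma_{ST}$ are the fixed sets of the corresponding involutions at $t=t_*$.

\subsection{Symplectic structures on the scattering data}

Replace the products of the $g_n$ by the transition matrices $T_{<x}$ and $T_{>x}$ of
\[
\Phi_x=U\Phi,\qquad U=\mat0{qe^{2i\lambda x}}{pe^{-2i\lambda x}}0 .
\]
Define $T$, $\Phi^\pm$, regularity, $\cS$, $\beta$ and $\sigma_f$ as before, with $\lambda$ in place of $w$. The zeros $\lambda_j$ of $a$ now lie in the upper half-plane, and those of $\tilde a$ in the lower one.

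Regular points are dense in the phase space and in both fixed sets. To see this, multiply a compactly supported potential by $\zeta$, as in Lemma \ref{dense}. The function $a\tilde a$ is entire in $(\lambda,\zeta)$ and equals $1$ at $\zeta=0$, so the excluded values of $\zeta$ lie on countably many arcs. Put
\begin{align*}
\omega_0&=\int\delta p\wedge\delta q\,dx,\\
\omega_1&=\frac i2\int\delta q\wedge\delta p_x\,dx-\frac i4\iint\sgn(x-y)\,\delta(qp)(x)\wedge\delta(qp)(y)\,dx\,dy .
\end{align*}

\begin{proposition}\label{akns}
At every regular Schwartz potential, for $k=0,1$,
\begin{equation}\label{formsA}
\omega_k=\frac1\pi\int_{\mathbb R}\lambda^k\beta\,d\lambda-2i\sigma_{\lambda^{k+1}}(P,\Gamma)-2i\sigma_{\lambda^{k+1}}(\tilde P,\tilde\Gamma).
\end{equation}
Near such a potential, $\cS$ is a coordinate system in which $b$ and $\tilde b$ range over Schwartz functions.
\end{proposition}
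{\bf Proof} \emph{The identity.} By continuity, we may take the potential and its variations in $C_c^\infty$. Set
\[
Z^\pm(\lambda)=\int\tr\big(\delta U\wedge\delta\Phi^\pm(\Phi^\pm)^{-1}\big)\,dx .
\]
We have $\Phi^\pm=T_{>x}^{-1}C_\pm$ and $\int T_{>x}\,\delta U\,T_{>x}^{-1}dx=\delta T\,T^{-1}$. Hence
\[
Z^\pm=Z^0+\tr\big(\delta T\,T^{-1}\wedge\delta C_\pm C_\pm^{-1}\big),
\]
where $Z^0$ is entire and is the same for both signs. With $\eta=b\,\delta\tilde b-\tilde b\,\delta b$, this reads
\[
Z^+=Z^0-\delta b\wedge\delta\tilde b-\eta\wedge\delta\ln a,\qquad Z^-=Z^0+\delta b\wedge\delta\tilde b+\eta\wedge\delta\ln\tilde a .
\]
It follows that $Z^--Z^+=2\beta$. Moreover,
\[
\eta=\delta(a\tilde a)-2(a\tilde a-1)\,\delta\ln b=-\delta(a\tilde a)+2(a\tilde a-1)\,\delta\ln\tilde b .
\]
So the polar parts of $Z^+$ and $Z^-$ in their half-planes are those of $-2[b,P]$ and $-2[\tilde b,\tilde P]$.

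Write the columns of $\Phi^+$ as $\psi\,(1,me^{-2i\lambda x})^{\mathsf T}$ and $\chi\,(ne^{2i\lambda x},1)^{\mathsf T}$. The integrand of $Z^+$ becomes
\[
\frac{\delta q\wedge\big(\delta m+m\,\delta\ln(\psi/\chi)\big)+\delta p\wedge\big(\delta n-n\,\delta\ln(\psi/\chi)\big)}{1-mn}.
\]
Here $m_x=2i\lambda m+p-qm^2$, $n_x=-2i\lambda n+q-pn^2$, $(\ln\psi)_x=qm$ and $(\ln\chi)_x=pn$. Put $\xi=1/(2i\lambda)$. The standard large $\lambda$ expansions, uniform in the closed upper half-plane, are
\begin{gather*}
m=-\xi p-\xi^2p_x+O(\xi^3),\qquad n=\xi q-\xi^2q_x+O(\xi^3),\\
\ln(\psi/\chi)=-\xi\int\sgn(x-y)\,q(y)p(y)\,dy+O(\xi^2).
\end{gather*}
They may be differentiated with respect to the potential, by Cauchy's estimates. They give
\[
Z^+=-i\omega_0\lambda^{-1}-i\omega_1\lambda^{-2}+O(\lambda^{-3}).
\]
Since $Z^-(\lambda;q,p)=Z^+(-\lambda;p,q)$, the form $Z^-$ has the same expansion in the lower half-plane. Now integrate $\lambda^kZ^\pm$ around large half-discs in the two half-planes and subtract. The residue theorem gives \eqref{formsA}.

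\emph{The coordinates.} The map $\cS$ is holomorphic on regular $L^1$ potentials, with $b,\tilde b$ in the space $\widehat{L^1}$ of Fourier transforms. At a Schwartz potential, \eqref{formsA} with $k=0$ extends to one $L^1$ variation and one Schwartz variation. So $D\cS$ is injective on $L^1$.

Next use $\delta T=\int T_{>x}\,\delta U\,T_{<x}\,dx$. Replace $(T_{>x},T_{<x})$ by $(\mathbb I,T)$ for $x>0$ and by $(T,\mathbb I)$ for $x<0$. The kernel of the error is an $\widehat{L^1}$-valued function of $x$ that is piecewise continuous and tends to zero at infinity. Its range is relatively compact, so the error is a compact operator.

What remains is two copies of $\tilde a\Pi_++a\Pi_-$, where $\Pi_\pm$ project onto functions analytic in the upper and lower half-planes. By the version of the index theorem for the line \cite{GF}, this operator is Fredholm on $\widehat{L^1}$, and its index is the winding number $N+\tilde N$ of $a/\tilde a$. As in Proposition \ref{chart}, $\cS$ is a local biholomorphism in $L^1$.

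Finally, a translation of the potential by $s$ multiplies $b,\Gamma$ by $e^{-2i\lambda s}$ and $\tilde b,\tilde\Gamma$ by $e^{2i\lambda s}$. The modulation $(q,p)\mapsto(e^{2i\tau x}q,e^{-2i\tau x}p)$ shifts $\lambda$ by $\tau$ in all the data. An element of $L^1$ or $\widehat{L^1}$ is a Schwartz function exactly when its orbit under translations and modulations is smooth in that norm. The local biholomorphism $\cS$, its inverse and their tangent maps preserve smoothness of orbits. So they preserve the Schwartz class. \QEDB

The data evolve by \eqref{Xg} with $g=-4i\lambda^2$. This is classical for simple zeros \cite{AKNS}. It extends by continuity, since simple zeros are dense by Proposition \ref{akns}. Hence $\omega_0$ and $\omega_1$ are conserved, first on the regular set and then everywhere.

\subsection{The time and space-time shifted equations}

Call a regular solution \emph{generic} if the real zeros of $b$ are isolated.

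\begin{theorem}\label{thA}
Generic solutions are dense in $\Sigma_T$ and in $\Sigma_{ST}$.
\begin{enumerate}
\item[(i)] The time shifted nonlocal NLS equation is completely integrable. On $\Sigma_T$ the conserved form $\omega_1$ is symplectic at every regular solution, and $(b,P,\Gamma)$ are local coordinates. At a generic solution, the common kernel of the differentials of the conserved quantities $a(\lambda)$ is Lagrangian, and
\[
\omega_1=\int_0^\infty\delta\varrho\wedge\delta\phi\,d\lambda+\sum_k\delta J_k\wedge\delta\theta_k,\qquad\varrho=-\frac{2\lambda}\pi\rho .
\]
Here $(J,\theta)$ are the coordinates of Lemma \ref{darboux} for the weight $-4i\lambda^2$. For simple eigenvalues they may be replaced by $(-2i\lambda_j^2,\ln\gamma_j)$. The actions are conserved, and the angles evolve linearly with the Hamiltonian
\[
K=-4i\int_0^\infty\lambda^2\varrho\,d\lambda-4\sum_j\lambda_j^4 .
\]
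\item[(ii)] On $\Sigma_{ST}$ both $\omega_0$ and $\omega_1$ vanish. Statements (iii) and (iv) of Theorem \ref{thST} hold, with the values $a(\lambda),\tilde a(\lambda)$ as the conserved quantities.
\end{enumerate}
\end{theorem}
{\bf Proof} Formulas \eqref{sym} hold with $1/w$ replaced by $-\lambda$ and $w^{n_0}$ by $e^{-2i\lambda x_0}$. By Proposition \ref{akns}, $b$ is a free coordinate on the regular part of each fixed set. Nonzero real-analytic functions are dense in the Schwartz class, so generic solutions are dense.

(i) At $t=t_*$ we have $\tilde b(\lambda)=\nu b(-\lambda)$, $\tilde\lambda_j=-\lambda_j$ and $\tilde\Gamma(\lambda)\equiv\nu\Gamma(-\lambda)$. So $(b,P,\Gamma)$ are free, and the two discrete terms of \eqref{formsA} with $k=1$ are equal. On variations $v,v'$ of $b$, the continuous term is
\[
\frac{2\nu}\pi\int\frac{\lambda\,v(\lambda)\,v'(-\lambda)}{a(\lambda)\tilde a(\lambda)}\,d\lambda ,
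\]
which is nondegenerate. The discrete term is nondegenerate by Lemma \ref{darboux}. The action-angle expression follows from \eqref{rhophi}, since $\delta\rho$ is even and $\delta\phi$ is odd in $\lambda$.

As in Proposition \ref{chart}, $a$ is determined by $(b\tilde b,P)$. So the kernel in question is $\{\delta(b\tilde b)=0,\ \delta P=0\}$. It is isotropic, because $\beta$ vanishes on it away from the isolated zeros of $b$. It contains all variations of $\Gamma$, and all variations $\delta b=gb$ with $g\in C_c^\infty$ odd. A vector orthogonal to these has $\delta P=0$ and $\lambda\,\delta\rho=0$, so it lies in the kernel.

The formula for $K$ follows from $\dot\phi=-4i\lambda^2$ and \eqref{dJ}, as in Theorem \ref{thT}.

(ii) At $t=t_*$ we have $b=\nu e^{-2i\lambda x_0}\tilde b$, $\Gamma^2\equiv-\nu e^{-2i\lambda x_0}$ and $\tilde\Gamma^2\equiv-\nu e^{2i\lambda x_0}$. Every term of \eqref{formsA} then vanishes, as in Theorem \ref{thST}, and density gives $\omega_0=\omega_1=0$ on $\Sigma_{ST}$.

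At a generic solution, $\delta a=\delta\tilde a=0$ implies $b\,\delta b=0$ and $\delta P=\delta\tilde P=0$. Hence $\delta b=0$, and the tangent vector is zero. The last two paragraphs of the proof of Theorem \ref{thST} now apply without further change. \QEDB

\section{Concluding remarks}

The two reductions that reflect time are both isotropic for the standard symplectic form. They differ in their action on the spectral parameter. The time shifted reduction acts by $w\mapsto1/w$ or $\lambda\mapsto-\lambda$, so a form with an odd weight survives and makes the equation completely integrable. The space-time shifted reduction fixes the spectral parameter and freezes every angle.

The proof of Theorem \ref{thA}(ii) uses only the fixed set of the involution. It therefore applies equally to the mKdV equation with the reduction $p(x,t)=\nu q(x_0-x,t_0-t)$, for which \cite{X} expected a similar construction of action-angle variables.

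We have not constructed coordinates at spectral singularities, and we have not described the image of $\cS$. Solutions of these equations can blow up, and the evolution formulas above hold as long as the solution exists.

\end{document}
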